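\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{Closure}{Closure Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{rmk}{Remark}
\newtheorem{Ex}{Example}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}

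\begin{document}
\title{Multiplier Ideals and Newton Polyhedra of Arbitrary Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howald's theorem reads off the multiplier ideals of a monomial ideal from the interior of its Newton polyhedron. We extend it to every ideal in affine $n$-space. Any ideal is generated by monomials in some polynomials $f_1,\dots,f_N$, and so has a Newton polyhedron in $\R^N$. To each point of the positive orthant we attach a finite-dimensional space of polynomials, and we show that the spaces at the interior points span the multiplier ideal. We find all relations among them, a basis, and the jumping numbers. We also show that from dimension three on, no finite enlargement of the list $f_1,\dots,f_N$ need make the monomial ideals closed under taking multiplier ideals.
\end{abstract}

\maketitle

\section*{Introduction}

Multiplier ideals measure singularities and satisfy strong vanishing theorems \cite{Laz}, but it is rarely possible to list their elements. The model result is Howald's \cite{How}. If $\fa\subset R=\C[x_1,\dots,x_n]$ is a monomial ideal with Newton polyhedron $P$, then the monomials $x^\lambda$ with
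\[ \lambda+\one\in\Int(rP),\qquad \one=(1,\dots,1), \]
form a basis of $\J(r\cdot\fa)$. This formula has been carried over to toric varieties \cite{HY,Bli}, toric plurisubharmonic functions \cite{Gue,Seo}, nondegenerate polynomials \cite{How2} and plane curves \cite{GGGR}. There are formulas of other kinds for hyperplane arrangements \cite{Mus}, monomial space curves \cite{Tho} and ideals generated by differences of monomials \cite{Shi}. For a general ideal, the closest result is the summation formula of Takagi \cite{Tak} and Jow--Miller \cite{JM}. It reduces the problem to the multiplier ideals of divisors, which it leaves undescribed. In this note we give a form of Howald's theorem with no hypothesis on $\fa$.

Three definitions are needed to state it.

\begin{Def}
Let $\fa$ be a nonzero ideal sheaf on a smooth complex variety $X$, and let $\mu:X'\to X$ be a log resolution, with $\fa\cO_{X'}=\cO_{X'}(-G)$. For rational $r>0$, the {\bf multiplier ideal} is
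\[ \J(r\cdot\fa)=\mu_*\cO_{X'}(K_{X'/X}-\floor{rG}). \]
We call $r$ a {\bf jumping number} if $\J(r\cdot\fa)\ne\J(s\cdot\fa)$ for all $s<r$.
\end{Def}

From now on, fix nonzero polynomials $f_1,\dots,f_N\in R$, the first $n$ of which are the coordinates $x_1,\dots,x_n$.

\begin{Def}
An {\bf $f$-monomial ideal} is an ideal generated by the products $f^\lambda=\prod f_i^{\lambda_i}$, for $\lambda$ in a given finite nonempty set $\Lambda\subset\N^N$. Its {\bf Newton polyhedron} is $P=\mathrm{conv}(\Lambda)+\R^N_{\ge0}$.
\end{Def}

Every nonzero ideal is $f$-monomial for a suitable $f$, since we may put its generators on the list. The next definition supplies the objects that take the place of the monomials $x^\lambda$.

\begin{Def}
Let $U\subset\A^n$ be the set where $f_1\cdots f_N\neq0$. Fix a smooth projective variety $Y$ and a birational morphism $\pi:Y\to\PP^n$, an isomorphism over $U$, such that $D=Y\setminus U$ is a divisor with simple normal crossings. Let $K_Y$ be the divisor of $dx=dx_1\wedge\dots\wedge dx_n$. For each component $E$ of $D$, put
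\[ w_E=(\ord_Ef_1,\dots,\ord_Ef_N),\qquad A_E=1+\ord_E(dx). \]
For $u\in\R^N$, the space of {\bf logarithmic functions of weight $u$} is
\[ V_u=\{g\in\C[U]:\ \ord_E(g)+A_E\ge\langle w_E,u\rangle\text{ for all }E\}. \]
\end{Def}

Thus $g\in V_u$ means that the multivalued form $f^{-u}g\,dx$ has at worst logarithmic poles, at infinity as well as in $\A^n$. Logarithmic forms pull back to logarithmic forms, so $V_u$ does not depend on $Y$. The following properties are immediate.
\begin{enumerate}
\item[(a)] $V_u$ is finite-dimensional. If all $u_i>0$, it consists of polynomials of degree at most $\sum u_i\deg f_i-n$.
\item[(b)] $V_{u+\lambda}=f^\lambda V_u$ for $\lambda\in\Z^N$.
\item[(c)] $V_u$ depends only on the integers $\ceil{\langle w_E,u\rangle}$. So, up to (b), there are only finitely many of these spaces.
\item[(d)] $V_{u'}\subset V_u$ for all $u'$ close enough to $u$.
\end{enumerate}

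\begin{notation}
For $C\subset\R^N$ we write $V_C=\sum_{u\in C}V_u$. We write $V_u(C)$ for the sum of the $V_{u'}$ with $u'\in C$ and $\|u'-u\|<\delta$, where the norm is Euclidean and $\delta>0$ is small. By (a) and (d), this is a subspace of $V_u$ independent of $\delta$.

The {\bf walls} are the hyperplanes on which some $\langle w_E,u\rangle$ or some $u_i$ equals a given integer. (Nothing below is affected if finitely many more hyperplanes are counted as walls.) They cut any closed convex polyhedron into a locally finite complex of polytopes, its {\bf cells}. On the relative interior of a cell $\sigma$ the space $V_u$ is constant, and we call it $V_\sigma$. If $\tau$ is a face of $\sigma$, then $V_\sigma\subset V_\tau$.
\end{notation}

\begin{Main}
Let $\fa$ be an $f$-monomial ideal with Newton polyhedron $P$, and let $r>0$.
\begin{enumerate}
\item[1.] As a vector space,
\[ \J(r\cdot\fa)=\sum_{u\in\Int(rP)}V_u. \]
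\item[2.] If $u$ lies on the boundary of $rP$, then $V_u\cap\J(r\cdot\fa)=V_u(\Int(rP))$.
\end{enumerate}
Moreover, let $Q=rP+\epsilon\one$, where $\epsilon>0$ is sufficiently small.
\begin{enumerate}
\item[3.] The cellular boundary maps of $Q$ give an exact sequence
\[ 0\to\bigoplus_{\dim\sigma=N}V_\sigma\to\dots\to\bigoplus_{\dim\sigma=1}V_\sigma\to\bigoplus_{\dim\sigma=0}V_\sigma\to\J(r\cdot\fa)\to0. \]
\item[4.] For $u\in Q$, let $B_u$ be any complement in $V_u$ to the subspace $V_u(\{u'\in Q:\|u'\|<\|u\|\})$. Then
\[ \J(r\cdot\fa)=\bigoplus_{u\in Q}B_u. \]
\end{enumerate}
\end{Main}

\begin{rmk}
The spaces $V_u$ depend on neither $\fa$ nor $r$, and $Y$ need not resolve $\fa$. For a general $f$, however, we have no purely combinatorial description of them. Finding them takes one resolution of the hypersurface $f_1\cdots f_N=0$, followed by finitely many problems in linear algebra.
\end{rmk}

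\begin{rmk}
The spaces $V_u$ are familiar in Hodge theory. They are the last steps of the Hodge filtrations on the middle cohomology of rank one unitary local systems on $U$ \cite{EV}, and their polyhedral dependence on $u$ was studied by Libgober \cite{Lib} and Budur \cite{Bud}. The use of cellular resolutions \cite{BS} on a log resolution is due to Jow and Miller \cite{JM}, whose complex has whole multiplier ideals as its terms. We carry out their method on a compactification, which is what makes the terms finite-dimensional. A periodic system of walls plays a similar part in the coherent-constructible correspondence \cite{FLTZ}.
\end{rmk}

\begin{Ex}\label{E:mono}
Let $N=n$ and $Y=\PP^n$. A monomial $x^\lambda$ occurring in an element of $V_u$ satisfies $\lambda+\one\ge u$, and the hyperplane at infinity imposes $\sum(\lambda_i+1)\le\sum u_i$. So $V_u=\C x^{u-\one}$ if $u\in\Z^n$, and $V_u=0$ otherwise. Each of parts 1, 3 and 4 is then Howald's theorem.
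\end{Ex}

\begin{Ex}\label{E:bin}
Let $f_{n+j}=x^{a_j}-c_jx^{b_j}$, with $a_j\ne b_j$ and $c_j\in\C^*$. This covers all ideals generated by products of monomials and binomials. Write $u=(v,t)$ with $v\in\R^n_{>0}$ and all $t_j>0$. Then $V_u$ is the space of polynomials $g$ such that
\begin{enumerate}
\item[(i)] $\lambda+\one$ lies in the zonotope $v+\sum t_j[a_j,b_j]$ for each monomial $x^\lambda$ of $g$;
\item[(ii)] $\ord_Z(g)+\codim Z\ge\sum_{j:\,f_{n+j}|_Z=0}t_j$ for each component $Z$ of an intersection of hypersurfaces $f_{n+j}=0$ in $(\C^*)^n$.
\end{enumerate}
Indeed, take a smooth projective toric variety over $\PP^n$ whose fan refines the hyperplanes $(a_j-b_j)^\perp$. There the complement of $U$ is, locally analytically, a union of toric divisors and a hyperplane arrangement in separate variables (cf.\ \cite{Shi}). Blowing up the closures of the $Z$ in order of dimension produces a $Y$ (cf.\ \cite{DG}). The toric divisors give (i), and the others give (ii).

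For instance, let $f=(x,y,y^2-x^3)$. Then $1\in V_u$ exactly when $u\le\one$ and $2u_1+3u_2+6u_3=5$. A positive such $u$ with $u_3>r$ exists exactly when $r<5/6$, the log canonical threshold of the cusp.
\end{Ex}

\begin{Ex}\label{E:lin}
Let all the $f_i$ be linear forms. For each intersection $Z$ of hyperplanes $f_i=0$, let $u(Z)$ be the sum of the $u_i$ with $f_i|_Z=0$, and let $|u|=\sum u_i$. We obtain $Y$ by blowing up the closures of the $Z$ in order of dimension \cite{DP}. For positive $u$, we find that $V_u$ is the space of homogeneous polynomials $g$ of degree $|u|-n$ such that
\[ \ord_Z(g)+\codim Z\ge u(Z)\quad\text{for all }Z. \]

The case $f=(x,y,x+y)$ shows that the basis given by part 4 must depend on $\fa$. Each of $(x)$, $(y)$ and $(x+y)$ is its own multiplier ideal. If all three were spanned by subsets of one basis, then intersection would distribute over their sums. But $x+y$ lies in $(x+y)\cap((x)+(y))$ and not in $(x(x+y))+(y(x+y))$.
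\end{Ex}

For a monomial ideal, $r$ is a jumping number when the boundary of $rP$ contains a positive lattice point \cite{ELSV}, and the colength of $\J(r\cdot\fa)$ is a count of lattice points. Both statements now extend to all ideals.

\begin{Cor}\label{C:jump}
The number $r$ is a jumping number of $\fa$ if and only if $V_u(\R^N_{>0})\ne V_u(\Int(rP))$ for some $u$ on the boundary of $rP$.
\end{Cor}

\begin{Cor}\label{C:count}
Suppose that $P$ meets every coordinate axis, and count the facet hyperplanes of $Q$ as walls. Then
\[ \dim R/\J(r\cdot\fa)=\sum_\sigma(-1)^{\dim\sigma}\dim V_\sigma, \]
where $\sigma$ runs over the cells of $\epsilon\one+\R^N_{\ge0}$ that are not contained in $Q$.
\end{Cor}

The jumping numbers of a reduced hyperplane arrangement are known to be combinatorial; see \cite{BuS}. We get the same conclusion for every ideal generated by products of linear forms.

\begin{Cor}\label{C:matroid}
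If all the $f_i$ are linear forms, then the Hilbert function of $\J(r\cdot\fa)$ depends only on $r$, $P$ and the matroid of $f_1,\dots,f_N$. In particular, $P$ and the matroid determine the jumping numbers.
\end{Cor}

One assertion of Howald's theorem is missing so far: the multiplier ideal of a monomial ideal is again monomial. One might hope to restore it by lengthening the list $f$, for example by adjoining bases of the spaces $V_u$. But new polynomials create new monomial ideals, and it is not clear that the process stops. Call a set $F$ of nonzero polynomials {\bf closed} if all multiplier ideals of all $F$-monomial ideals are $F$-monomial.

\begin{Closure}
If $n\le2$, every finite set of nonzero polynomials lies in a finite closed set. If $n\ge3$, there is a finite set of linear and quadratic forms that lies in no finite closed set.
\end{Closure}

The first statement is essentially known \cite{AAB,GGGR}. The second shows that in higher dimensions the literal extension of Howald's theorem is false, so that generators other than monomials cannot be avoided.

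\section*{Proof of the Main Theorem}

The space $V_u$ consists of the sections of a line bundle on $Y$. We will see that these bundles have no higher cohomology, and that locally they are generated by monomials. So statements about their sums can be checked locally, where they come down to convexity.

Inside the sheaf of rational functions on $Y$, put
\[ \cL_u=\cO_Y\Big(K_Y+D-\sum_E\ceil{\langle w_E,u\rangle}E\Big),\qquad \cL_C=\sum_{u\in C}\cL_u. \]
Then $H^0(Y,\cL_u)=V_u$, and $\cL_C$ is quasi-coherent. For a cell $\sigma$, let $\cL_\sigma$ be the value of $\cL_u$ on its relative interior.

The first lemma is a standard vanishing statement (cf.\ \cite{EV}). We deduce it from the Kawamata--Viehweg theorem \cite[\S9.1]{Laz}: if $L$ is a nef and big $\mathbb Q$-divisor whose fractional part has simple normal crossing support, then $H^i(Y,\cO_Y(K_Y+\ceil L))=0$ for $i>0$.

\begin{Lem}\label{L:van}
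$H^i(Y,\cL_u)=0$ for all $i>0$ and all $u\in\R^N$.
\end{Lem}

\begin{proof}
The set of $u$ giving a particular bundle is defined by rational linear inequalities, so we may take $u$ rational. The divisor $B=\sum\langle w_E,u\rangle E=\sum u_i\dv(f_i)$ is numerically trivial. Let $H$ be the pullback of the ample divisor $\PP^n\setminus U$. It is nef, big and effective, and its support is exactly $D$. So for small rational $\delta>0$ we have $D-\ceil B=\ceil{\delta H-B}$, and $\delta H-B$ is nef and big.
\end{proof}

Next we describe the stalks at a closed point $p\in Y$. Let $E_1,\dots,E_k$ be the components of $D$ through $p$, with local equations $y_1,\dots,y_k$, and let $\eta$ generate $\cO_Y(K_Y+D)$ at $p$. The local ring $\cO_p$ is flat over $S=\C[y_1,\dots,y_k]$. Let $w:\R^N\to\R^k$ be the linear map with components $w_{E_1},\dots,w_{E_k}$. For $C\subset\R^N$ and $a\in\Z^k$, put
\[ C_a=\{u\in C: w(u)\le a\}. \]
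Let $M_C$ be the $S$-module spanned by the Laurent monomials $y^a$ with $C_a\ne\emptyset$. The stalk of $\cL_u$ is generated by $y^{\ceil{w(u)}}\eta$. Therefore
\begin{equation}\label{E:stalk}
(\cL_C)_p=(M_C\otimes_S\cO_p)\,\eta.
\end{equation}

\begin{Lem}\label{L:cell}
Let $C\subset\R^N$ be a closed convex polyhedron. Then $H^0(Y,\cL_C)=V_C$, and the cells of $C$ give an exact sequence
\[ 0\to\bigoplus_{\dim\sigma=N}V_\sigma\to\dots\to\bigoplus_{\dim\sigma=0}V_\sigma\to V_C\to0. \]
\end{Lem}

\begin{proof}
Orient the cells. The signed inclusions $\cL_\sigma\subset\cL_\tau$, for $\tau$ a facet of $\sigma$, define a complex
\begin{equation}\label{E:complex}
0\to\bigoplus_{\dim\sigma=N}\cL_\sigma\to\dots\to\bigoplus_{\dim\sigma=0}\cL_\sigma\to\cL_C\to0.
\end{equation}
We check that it is exact at $p$. Let $a(\sigma)$ be the value of $\ceil{w(u)}$ on the relative interior of $\sigma$. By \eqref{E:stalk}, the stalk of \eqref{E:complex} comes by flat base change from a $\Z^k$-graded complex of $S$-modules, with terms $\bigoplus Sy^{a(\sigma)}$ and $M_C$.

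Fix $a\in\Z^k$. The set $C_a$ is the union of the cells with $a(\sigma)\le a$. If it is empty, the graded complex vanishes in degree $a$. Otherwise its part of degree $a$ is the augmented cellular chain complex of $C_a$, which is exact because $C_a$ is convex.

So \eqref{E:complex} is exact. Cohomology on $Y$ commutes with direct sums, so by Lemma \ref{L:van} it is a finite resolution of $\cL_C$ by sheaves without higher cohomology. It therefore stays exact on taking global sections. The image of the last map on sections lies in $V_C$, so $H^0(Y,\cL_C)=V_C$.
\end{proof}

\begin{Lem}\label{L:apex}
Let $C\subset\R^N$ be nonempty and convex, and let $u\notin C$. Let $C^*$ be the union of the open segments joining $u$ to points of $C$. Then $V_u\cap V_C\subset V_u(C^*)$.
\end{Lem}

\begin{proof}
An element of $V_C$ involves only finitely many points of $C$, so we may assume that $C$ is a polytope. Then $u$ is a vertex of the polytope $T=\mathrm{conv}(C\cup\{u\})$. Cut $T$ into closed halves $T'\ni u$ and $T''\supset C$ by a hyperplane that strictly separates $u$ from $C$. The slice $T'\cap T''$ lies in $C^*$, and we can make it as close to $u$ as we like.

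If the convex set $T_a$ meets both halves, it meets the slice. Hence $M_{T'}\cap M_{T''}=M_{T'\cap T''}$. By \eqref{E:stalk} and flatness, $\cL_{T'}\cap\cL_{T''}=\cL_{T'\cap T''}$. Lemma \ref{L:cell} now gives
\[ V_u\cap V_C\subset V_{T'}\cap V_{T''}=V_{T'\cap T''}\subset V_u(C^*). \qedhere \]
\end{proof}

\begin{Lem}\label{L:mult}
Let $\Omega=\Int(rP)$. Then $H^0(Y,\cL_\Omega)=\J(r\cdot\fa)$.
\end{Lem}

\begin{proof}
Let $Y^\circ=\pi^{-1}(\A^n)$, and first take $p\in Y^\circ$. Each $w_{E_j}$ is then nonnegative and nonzero, so $w(\one)$ has positive coordinates. At $p$ the function $f^\lambda$ is a unit times $y^{w(\lambda)}$. Thus $\fa\cO_p$ is extended from a monomial ideal of $S$ with Newton polyhedron $P'=w(P)+\R^k_{\ge0}$.

Multiplier ideals commute with smooth pullback \cite[9.5.45]{Laz}, and $y^\one\eta$ generates $\cO_Y(K_Y)$. By Howald's theorem, the stalk of $\J(r\cdot\fa\cO_{Y^\circ})\otimes\cO_Y(K_Y)$ is therefore generated by the $y^a\eta$ with $a\in\Int(rP')\cap\Z^k$. Now $a\in\Int(rP')$ if and only if $a$ exceeds $w(u)$ in every coordinate for some $u\in rP$. This holds if and only if $a\ge w(u+\epsilon\one)$ for some $u\in rP$ and $\epsilon>0$, that is, if and only if $\Omega_a\neq\emptyset$. Comparing with \eqref{E:stalk}, we get
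\[ \cL_\Omega|_{Y^\circ}=\J(r\cdot\fa\cO_{Y^\circ})\otimes\cO_{Y^\circ}(K_{Y^\circ/\A^n}). \]
Computing both multiplier ideals on a common log resolution shows that the sections of this sheaf form $\J(r\cdot\fa)$.

It remains to extend such a section $g$ across a point $p\notin Y^\circ$. For some $i$, the function $1/x_i$ is regular near $p$ and vanishes there exactly along $Y\setminus Y^\circ$. By quasi-coherence, $x_i^{-m}g$ is a section of $\cL_\Omega$ near $p$ for large $m$. But $\Omega$ is stable under adding the $i$th unit vector, so $x_i\cL_\Omega\subset\cL_\Omega$. Hence $g$ itself is a section near $p$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The set $\Omega=\Int(rP)$ is the increasing union of the closed polyhedra $rP+\epsilon\one$ as $\epsilon$ decreases to $0$. Global sections commute with increasing unions, so Lemma \ref{L:cell} gives $H^0(Y,\cL_\Omega)=V_\Omega$. With Lemma \ref{L:mult}, this proves part 1.

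For part 2, apply Lemma \ref{L:apex} to $C=\Omega$. An open segment from a boundary point of $rP$ to an interior point lies in $\Omega$. So $V_u\cap V_\Omega\subset V_u(\Omega)$, and the reverse inclusion is clear.

By (a) and (b), the spaces $V_{rP+\epsilon\one}$ are ideals of $R$. Since $R$ is Noetherian, $V_Q=\J(r\cdot\fa)$ for small $\epsilon$. Part 3 is now Lemma \ref{L:cell}.

For part 4, put $V_u^-=V_u(\{u'\in Q:\|u'\|<\|u\|\})$ and $B=\sum B_u$. By (d), the set of $u\in Q$ with $V_u\not\subset B$ is closed. If it were nonempty, it would have a point $u$ of least norm. But then $V_u=B_u+V_u^-\subset B$. So $B=V_Q$.

Finally, suppose that $g_0+\dots+g_m=0$, where $0\ne g_j\in B_{u_j}$ and the $u_j$ are distinct. Number them so that $u_0$ has the largest norm, and let $C=\mathrm{conv}(u_1,\dots,u_m)$. Euclidean balls are strictly convex. So $u_0\notin C$, and the open segments from $u_0$ to $C$ consist of points of $Q$ of norm less than $\|u_0\|$. Lemma \ref{L:apex} gives $g_0\in V_{u_0}^-$, a contradiction. Hence the sum is direct.
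\end{proof}

\begin{rmk}
The same proof works on any affine variety $X\subset\A^N$ not contained in a coordinate hyperplane, however singular. Let the $f_i$ be the coordinates, and let $Y$ be a projective log resolution of the closure of $X$ in $\PP^N$ and its intersection with the $N+1$ coordinate hyperplanes. Let $D$ be the preimage of these hyperplanes, and replace functions by $n$-forms, so that $\cL_u=\omega_Y(D-\sum\ceil{\langle w_E,u\rangle}E)$. All four parts then hold for the multiplier module $\mu_*\omega_{X'}(-\floor{rG})$.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{C:jump}]
Let $u$ lie on the boundary of $rP$, and let $0<s<r$. Every positive $u'$ close to $u$ exceeds $(s/r)u$ in each coordinate, and so lies in $\Int(sP)$. Hence $V_u(\R^N_{>0})\subset\J(s\cdot\fa)$. By part 2, this space meets $\J(r\cdot\fa)$ in $V_u(\Int(rP))$. So if the two spaces in the statement differ, $r$ is a jumping number.

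Suppose instead that they agree at every boundary point. Then $V_u(\R^N_{>0})\subset\J(r\cdot\fa)$ for all $u\in rP$. For a cell $\sigma$ of $\R^N_{\ge0}$, the largest $s$ with $\sigma\cap sP\neq\emptyset$, when it exists, is the value of a linear program with integer data. Only finitely many matrices occur in these programs, so the values have bounded denominators. We may therefore choose $s<r$ so that every cell meeting $sP$ also meets $rP$.

Let $u'\in\Int(sP)$ lie in the relative interior of $\sigma$, and choose $u\in\sigma\cap rP$. The relative interior of $\sigma$ lies in $\R^N_{>0}$ and has $u$ in its closure. So $V_{u'}\subset V_u(\R^N_{>0})\subset\J(r\cdot\fa)$. By part 1, $\J(s\cdot\fa)=\J(r\cdot\fa)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:count}]
Part 3, applied to the unit ideal, gives a resolution of $R$ indexed by the cells of $\epsilon\one+\R^N_{\ge0}$. It contains the resolution of $\J(r\cdot\fa)$ as a subcomplex. The quotient involves finitely many cells and resolves $R/\J(r\cdot\fa)$.
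\end{proof}

\begin{proof}[Proof of Corollary \ref{C:matroid}]
We may assume $n\ge2$. By Example \ref{E:lin}, the degree $d$ part of $\J(r\cdot\fa)$ is $V_C$, where $C$ is the polytope $Q\cap\{|u|=d+n\}$. By Lemma \ref{L:cell}, its dimension is $\sum(-1)^{\dim\sigma}\dim V_\sigma$, summed over the cells of $C$. The matroid determines the walls, so it suffices to show that it determines $\dim V_u$ for $u\in C$.

Let $W$ be the wonderful blowup of $\PP^{n-1}$ along the projectivized intersections $Z$ \cite{DP}. Write $h$ for the hyperplane class and $D_W=\sum D_Z$ for the boundary. We have $K_W+D_W\sim-nh+\sum(\codim Z)D_Z$, so $V_u$ is the space of sections of
\[ K_W+D_W+|u|h-\sum\ceil{u(Z)}D_Z. \]
Since $\sum u(Z)D_Z-|u|h$ is numerically trivial, the proof of Lemma \ref{L:van} shows that this divisor has no higher cohomology. Finally, by \cite{LLPP}, the Euler characteristic of a divisor $dh+\sum m_ZD_Z$ on $W$ depends only on $d$, the $m_Z$ and the matroid.
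\end{proof}

\section*{Proof of the Closure Theorem}

For $n=1$ it is enough to adjoin the linear factors of the given polynomials. For $n=2$, adjoin their irreducible factors, and let $\mu:X'\to\A^2$ be a log resolution of their product by point blowups. By Zariski's factorization theory \cite{Lip}, there are finitely many ideals $\mathfrak p_j$ of finite colength, invertible on $X'$, such that every ideal $\mu_*\cO_{X'}(G)$ with $G$ exceptional is a product of their powers. Adjoin general generators of each $\mathfrak p_j$, and call the resulting set $F$.

By Bertini's theorem, $\mu$ is still a log resolution of the product of the elements of $F$. Let $\Delta$ be a nonnegative real combination of their divisors. The non-exceptional part of $\floor{\mu^*\Delta}$ is that of the divisor of an $F$-monomial $g$. So $\J(\Delta)=g\cdot\mu_*\cO_{X'}(G)$ with $G$ exceptional, which is $F$-monomial. The summation formula \cite[Corollary 2]{JM} states that
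\[ \J(r\cdot(g_1,\dots,g_m))=\sum_{t_j\ge0,\ \sum t_j=r}\J\Big(\sum t_j\dv(g_j)\Big). \]
It follows that $F$ is closed.

Now let $n\ge3$. Call the first three variables $x,y,z$, and put $\fm=(x,y,z)$. We will show that a multiplier ideal can draw a chord of a conic in $\PP^2$. We then find finitely many conics and lines from which this construction produces infinitely many lines.

\begin{Lem}\label{L:chord}
Let $q$ define a smooth conic in $\PP^2$, and let $\ell$ define the line through two distinct points $p_1,p_2$ of the conic. Let $\ell_1$ define the tangent at $p_1$. Let $\ell_2,\ell_3$ define distinct lines through $p_2$, different from $\ell$ and from the tangent at $p_2$. Put $\fa=q\prod_{i=1}^3((\ell_i)+\fm^2)$. Then
\[ \J(\tfrac{11}{14}\cdot\fa)+\fm^2=(\ell)+\fm^2. \]
\end{Lem}

\begin{proof}
By smooth pullback we may take $n=3$. Put $r=11/14$. Recall that $g\in\J(r\cdot\fa)$ if and only if $v(g)+A(v)>r\,v(\fa)$ for all divisorial valuations $v$ centered on $\A^3$, where $A(v)$ is the log discrepancy. It suffices to test the divisors on one log resolution. For a monomial valuation, $A(v)$ is the sum of the weights.

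Let $g\in\J(r\cdot\fa)$. Choose linear coordinates with $p_1=(0:0:1)$, $\ell_1=y$ and $q=yz-x^2$, and give $x,y,z$ the weights $3,4,2$. Then $v(\fa)\ge6+4+2+2=14$, so $v(g)>11-9=2$. Thus $g$ has no constant term, and its linear part vanishes at $p_1$. Next choose coordinates with $p_2=(0:0:1)$, and use the weights $2,2,1$. Then $v(\fa)\ge3+1+2+2=8$, so $v(g)>8r-5>1$. Thus the linear part also vanishes at $p_2$, and $g\in(\ell)+\fm^2$.

Conversely, $h=q\ell_1\ell_2\ell_3$ lies in $\fa$, so it is enough to show that $\ell\in\J(r\cdot(h))$. The plane curve $h=0$ has a tacnode at $p_1$, an ordinary triple point at $p_2$, and otherwise only nodes. To resolve its cone, blow up the origin. Then pull back the resulting line bundle over $\PP^2$ along two blowups over $p_1$ and one at $p_2$. For the four exceptional divisors, in this order, the triples $(A(v),v(\ell),v(h))$ are
\[ (3,1,5),\quad(2,1,2),\quad(3,1,4),\quad(2,1,3). \]
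For the components of $h=0$ the triple is $(1,0,1)$. In each case $(A(v)+v(\ell))/v(h)\ge4/5>r$.
\end{proof}

For Gaussian integers $a,b,c$, put
\[ q_b=yz-x^2-bz^2,\qquad \ell_{a,c}=y-2ax+(a^2-c)z. \]
At the point $(t:t^2+b:1)$ of the conic $q_b$, the form $\ell_{a,c}$ takes the value $(t-a)^2-(c-b)$. So $\ell_{a,b}$ is the tangent at $t=a$, and $\ell_{a,b+k^2}$ is the chord through $t=a\pm k$. Consequently, if $k,m,m'$ are distinct and nonzero, then Lemma \ref{L:chord} applies to $\ell=\ell_{a,c}$ and $q=q_{c-k^2}$, with
\begin{equation}\label{E:rule}
\begin{gathered}
\ell_1=\ell_{a-k,\;c-k^2},\\
\ell_2=\ell_{a-(m-k),\;c-(k^2-m^2)},\qquad
\ell_3=\ell_{a-(m'-k),\;c-(k^2-m'^2)}.
\end{gathered}
\end{equation}
Here $p_1$ and $p_2$ are the points $t=a-k$ and $t=a+k$.

\begin{Lem}\label{L:descent}
There is a number $\rho>0$ with the following property. If $a,c\in\Z[i]$ satisfy $|a|>\rho$ and $|c|\le\rho$, then there are distinct nonzero $k,m,m'\in\Z[i]$ such that each of the three lines $\ell_{a',c'}$ in \eqref{E:rule} has $|a'|<|a|$ and $|c'|\le\rho$.
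\end{Lem}

\begin{proof}
Give $\C$ its real inner product. For unit vectors $\xi,\zeta$, call a triple $(k,m,m')$ of distinct nonzero Gaussian integers {\em good} if
\[ \langle k,\xi\rangle,\quad\langle m-k,\xi\rangle,\quad\langle m'-k,\xi\rangle, \]
\[ \langle k^2,\zeta\rangle,\quad\langle k^2-m^2,\zeta\rangle,\quad\langle k^2-m'^2,\zeta\rangle \]
are all positive.

Good triples exist. The set of $k$ with $\langle k^2,\zeta\rangle>0$ is a nonempty open cone, stable under $k\mapsto-k$. So it contains a Gaussian integer $k$ with $\langle k,\xi\rangle>0$. Likewise there is $m_0\in\Z[i]$ with $\langle m_0^2,\zeta\rangle<0$ and $\langle m_0,\xi\rangle>0$. Take $m$ and $m'$ to be two large positive multiples of $m_0$.

Being good is an open condition on $(\xi,\zeta)$. By compactness, there are $\delta,\beta>0$ such that every $(\xi,\zeta)$ has a good triple for which the six inner products are at least $\delta$, and their six first arguments have length at most $\beta$.

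Put $\rho_0=\beta^2/(2\delta)$ and $\rho=\rho_0+\beta$. If $|e|>\rho_0$, $|d|\le\beta$ and $\langle d,e/|e|\rangle\ge\delta$, then
\[ |e-d|^2\le|e|^2-2\delta|e|+\beta^2<|e|^2. \]
Now take $\xi=a/|a|$, which gives $|a'|<|a|$. If $|c|>\rho_0$, take $\zeta=c/|c|$, which gives $|c'|<|c|\le\rho$. If $|c|\le\rho_0$, any $\zeta$ gives $|c'|\le\rho_0+\beta=\rho$.
\end{proof}

To finish, let $F_0$ consist of $x,y,z$ and the forms $q_c$ and $\ell_{a,c}$, for $a,c\in\Z[i]$ with $|a|,|c|\le\rho$. Let $F$ be any closed set containing $F_0$. We claim that $(\ell_{a,c})+\fm^2$ is $F$-monomial for all $a,c\in\Z[i]$ with $|c|\le\rho$.

We use induction on the integer $|a|^2$. The claim is clear if $|a|\le\rho$. Otherwise, choose $k,m,m'$ by Lemma \ref{L:descent}. The form $q_{c-k^2}$ lies in $F_0$, and the three ideals $(\ell_i)+\fm^2$ are $F$-monomial by induction. So the ideal $\fa$ of Lemma \ref{L:chord} is $F$-monomial. Since $F$ is closed, so is $\J(\frac{11}{14}\cdot\fa)+\fm^2=(\ell_{a,c})+\fm^2$.

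Among the $F$-monomials generating $(\ell_{a,c})+\fm^2$, one has as its linear part a nonzero multiple of $\ell_{a,c}$. Exactly one of its factors vanishes at the origin. This factor is an element of $F$ whose linear part is again a nonzero multiple of $\ell_{a,c}$. No two of the forms $\ell_{a,c}$ are proportional, so $F$ is infinite. \qed

\end{document}
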